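\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\df}{{\vartriangle}}
\DeclareMathOperator{\vdiv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
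\numberwithin{equation}{section}

\begin{document}
\title[The Sobolev threshold for the two-phase Stokes flow]{The sharp Sobolev threshold for the two-phase periodic quasistationary Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two viscous fluids, separated by the graph of a periodic function, move under surface tension and gravity according to the quasistationary Stokes equations. This problem is known to be well-posed in $\rH^r(\Ss)$ for $r\in(3/2,2)$. We prove that it is well-posed in the critical space $\rH^{3/2}(\Ss)$, for data of any size, with possibly unbounded slope, and for arbitrary viscosities and densities. The exponent cannot be lowered: for every $r<3/2$, smooth data with arbitrarily short lifespan are dense in $\rH^r(\Ss)$. In particular, smooth graph solutions can break down in finite time. We also extend the exponential stability of flat interfaces to the critical space.
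\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the moving boundary problem
\begin{equation}\label{STOKES}
\left.
\begin{array}{rcll}
\mu^\pm\Delta v^\pm-\nabla q^\pm=0,\quad \vdiv v^\pm&=&0&\text{in }\Omega^\pm(t),\\{}
[v]&=&0&\text{on }\Gamma(t),\\{}
[T_\mu(v,q)]\nu&=&(\Theta x_2-\sigma\kappa)\nu&\text{on }\Gamma(t),\\
(\mu^\pm v^\pm,q^\pm)&\to&\pm c(t)&\text{as }x_2\to\pm\infty,\\
V_n&=&v\cdot\nu&\text{on }\Gamma(t)
\end{array}\right\}
\end{equation}
for $t>0$, with $f(0)=f_0$. The interface $\Gamma(t)$ is the graph of a function $f(t)$ on $\Ss=\RR/2\pi\ZZ$, and the fluids fill $\Omega^\pm(t)=\{x\in\Ss\times\RR: x_2\gtrless f(t,x_1)\}$. The symbols $\nu$, $\kappa$, and $V_n$ stand for the upward unit normal, the curvature, and the normal velocity of $\Gamma(t)$, and $[\,\cdot\,]$ is the upper trace minus the lower trace. The stress is $T_\mu(v,q)=-qI+2\mu Dv$, where $Dv$ is the symmetric part of $\nabla v$ and $\mu=\mu^\pm$ in $\Omega^\pm$. The viscosities $\mu^\pm>0$, the surface tension $\sigma>0$, and the gravity parameter $\Theta=g(\rho^--\rho^+)\in\RR$ are arbitrary and fixed throughout. The vector $c(t)\in\RR^3$ belongs to the unknowns.

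A smooth interface determines $(v,q,c)$, so we regard $f$ as the only unknown. A \emph{solution} on $[0,T)$ is a function
\[
f\in\rC([0,T),\rH^{3/2}(\Ss))\cap\rC^\infty((0,T)\times\Ss)
\]
for which \eqref{STOKES} holds classically when $t>0$. The mean $\langle f\rangle=\frac1{2\pi}\int_\Ss f$ is conserved, and vertical translates of solutions are solutions.

In bounded geometries, the subcritical theory of the two-phase Stokes flow can be found in \cite{PS}. Small data in Wiener-type spaces, which have bounded slope, were treated by Badea and Duchon \cite{BD} near a line and by Choi \cite{Choi} near a circle. For large nonperiodic graphs without gravity, Matioc and Prokert \cite{MP1,MP2} obtained well-posedness in $\rH^r(\RR)$, $r\in(3/2,2)$. The periodic problem \eqref{STOKES} was solved in the same range by B\"ohme and Matioc, first for $\mu^+=\mu^-$ in \cite{BM1} and then in general in \cite{BM2}. We shall use their results in the following form. Set
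\[
\vartheta_0:=\frac{\sigma+\Theta}{2(\mu^++\mu^-)}\quad\text{if }\sigma\ge\Theta,\qquad
\vartheta_0:=\frac{\sqrt{\sigma\Theta}}{\mu^++\mu^-}\quad\text{if }\sigma<\Theta.
\]

\begin{TheoremA}[{\cite[Theorems 1.1 and 1.2]{BM2}}]
Let $r\in(3/2,2)$. Each $f_0\in\rH^r(\Ss)$ generates a unique maximal solution in $\rC([0,T_+),\rH^r(\Ss))\cap\rC^1([0,T_+),\rH^{r-1}(\Ss))$. It is smooth for $t>0$, and it is unbounded in $\rH^r(\Ss)$ if $T_+<\infty$. If $\sigma+\Theta>0$ and $\vartheta\in(0,\vartheta_0)$, then all sufficiently small $f_0\in\rH^r(\Ss)$ with $\langle f_0\rangle=0$ have $T_+=\infty$ and $\|f(t)\|_{\rH^r}\le Ce^{-\vartheta t}\|f_0\|_{\rH^r}$.
\end{TheoremA}

The exponent $3/2$ is critical for the scaling $f\mapsto\lambda f(t/\lambda,\xi/\lambda)$. Critical theories exist for the related Peskin problem \cite{CS,CN,GH}, where the interface resists stretching. For the Muskat equation with equal viscosities, Alazard and Nguyen \cite{AN} proved well-posedness for large data in $\rH^{3/2}(\RR)$. To our knowledge no such result was available for \eqref{STOKES}, even for equal viscosities. Our first theorem provides it.

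\begin{Theorem}\label{T1}
Let $f_0\in\rH^{3/2}(\Ss)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Well-posedness and smoothing)} Problem \eqref{STOKES} has exactly one maximal solution
\[
f=f(\cdot,f_0)\in\rC([0,T_+),\rH^{3/2}(\Ss))\cap\rC^\infty((0,T_+)\times\Ss),\qquad T_+=T_+(f_0)\in(0,\infty].
\]
\item \textup{(Continuous dependence)} If $f_{0,j}\to f_0$ in $\rH^{3/2}(\Ss)$ and $T<T_+(f_0)$, then $T_+(f_{0,j})>T$ for large $j$, and $f(\cdot,f_{0,j})\to f$ in $\rC([0,T],\rH^{3/2}(\Ss))$.
\item \textup{(Continuation)} If $T_+<\infty$, there is no sequence $t_j\to T_+$ along which $f(t_j)$ converges in $\rH^{3/2}(\Ss)$. In particular, $\|f(t)\|_{\rH^r}\to\infty$ as $t\to T_+$ for every $r>3/2$.
\end{enumerate}
\end{Theorem}

The slope of $f_0$ may be unbounded; for instance, $f_0'$ may behave like $\log\log(1/|\xi|)$ near $\xi=0$. The second theorem shows that $3/2$ is the exact threshold.

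\begin{Theorem}\label{T2}\
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Ill-posedness)} For every $r<3/2$ and $\ve>0$, the set $\{f_0\in\rC^\infty(\Ss):T_+(f_0)<\ve\}$ is dense in $\rH^r(\Ss)$.
\item \textup{(No uniform lifespan)} There is a sequence $(f_{0,j})\subset\rC^\infty(\Ss)$, bounded in $\rH^{3/2}(\Ss)\cap\mathrm W^{1,\infty}(\Ss)$, such that $T_+(f_{0,j})\to0$.
\end{enumerate}
\end{Theorem}

Thus for $r<3/2$ there is no nonempty open subset of $\rH^r(\Ss)$ on which the smooth data share an existence time. The breakdown is caused by surface tension and occurs for every value of $\Theta$. Loss of the graph property was known for the Muskat problem \cite{CCFGL} and for the gravity-driven Stokes flow with $\sigma=0$ and equal viscosities \cite{GGHSY}. Like those works, we start from a curve with a vertical tangent which the flow tilts outwards.

\begin{Theorem}[Exponential stability]\label{T3}
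Let $\sigma+\Theta>0$, $\vartheta\in(0,\vartheta_0)$, and $\ve>0$. There is $\delta>0$ such that $\|f_0\|_{\rH^{3/2}}<\delta$ and $\langle f_0\rangle=0$ imply $T_+(f_0)=\infty$ and $\|f(t)\|_{\rH^{3/2}}\le\ve e^{-\vartheta t}$ for $t\ge0$.
\end{Theorem}

Two questions are not settled here. We do not know whether boundedness in $\rH^{3/2}(\Ss)$, instead of compactness, suffices for continuation. Moreover, Theorem~\ref{T2} is a statement about graphs, and it does not assert that the interface becomes singular as a curve.

For Theorem~\ref{T1} we use the equal-arclength parametrization of Hou, Lowengrub, and Shelley \cite{HLS}, in which the principal part of the equation does not degenerate at large slopes. We observe that the layer potentials are then explicit multipliers plus operators with kernels in $\rH^1(\Ss^2)$. To keep the interface a graph, we estimate the slope rather than the tangent angle. The unbounded weight that this produces is absorbed by a quadratic cancellation in the kernels, which plays the role of the null structure in \cite{AN}. For Theorem~\ref{T2} we use only the energy identity and a relative energy of the type employed by Fischer and Hensel \cite{FH}.

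\subsection*{Outline}
Section~\ref{S2} and Appendix~\ref{SA} contain the estimates for the velocity at a fixed time. Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{S3}. Theorem~\ref{T2} is proved in Section~\ref{S4}, using an interface constructed in Appendix~\ref{SB}.

\section{The fixed time problem}\label{S2}

We identify $\RR^2$ with $\CC$, so that $a\cdot b=\re(a\bar b)$. The multipliers $H$ and $\Lambda=H\partial$ have the symbols $-i\,\mathrm{sign}\,k$ and $|k|$, and $\partial^{-1}$ and $\Lambda^{-1}$ annihilate constants. For $s>0$ put $[\varphi]_s=\|\Lambda^s\varphi\|_2$ and $\|\varphi\|_{\rH^s}^2=\|\varphi\|_2^2+[\varphi]_s^2$. Recall that
\begin{equation}\label{Lam}
\Lambda\varphi(\alpha)=\frac1{4\pi}\mathrm{PV}\!\int_\Ss\frac{\varphi(\alpha)-\varphi(\beta)}{\sin^2\frac{\alpha-\beta}2}\rd\beta,\qquad
[\varphi]_{1/2}^2=\frac1{8\pi}\int_{\Ss^2}\frac{|\varphi(\alpha)-\varphi(\beta)|^2}{\sin^2\frac{\alpha-\beta}2}\rd\alpha\rd\beta.
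\end{equation}
Multiplying both viscosities by a constant only rescales time. In Sections~\ref{S2} and~\ref{S3} and in Appendix~\ref{SA} we therefore assume
\[
\sigma=2(\mu^++\mu^-),\qquad\langle f\rangle=0,\qquad\text{and set}\qquad b:=2\,\frac{\mu^+-\mu^-}{\mu^++\mu^-}\in(-2,2).
\]
The subspace of functions with zero mean in $\rH^s(\Ss)$ is denoted by $\widehat\rH^s$.

\subsection{Arclength coordinates}
For $f\in\widehat\rH^{3/2}$ let
\[
\ell:=\langle(1+f'^2)^{1/2}\rangle,\qquad \Sigma:=\mathrm{id}+\partial^{-1}\big(\ell^{-1}(1+f'^2)^{1/2}\big),
\]
and define
\[
z=z_1+iz_2:=\Sigma^{-1}+if\circ\Sigma^{-1},\quad m:=f'\circ\Sigma^{-1},\quad \omega:=(1+m^2)^{1/2},\quad \tau:=\frac{1+im}{\omega}.
\]
We also write $\tau=e^{i\theta}$ with $\theta=\arctan m$, and $n:=i\tau$. Changing variables, we find
\begin{equation}\label{gauge}
z'=\ell\tau,\qquad \ell\langle\tau\rangle=1,\qquad\langle z_1-\mathrm{id}\rangle=0,\qquad\langle z_2z_1'\rangle=0.
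\end{equation}
These relations express $\ell$ and $z$ in terms of $\tau$. Let $\cM:=\{m\in\rH^{1/2}(\Ss):\langle m/\omega\rangle=0\}$, a closed subset of $\rH^{1/2}(\Ss)$.

\begin{Lemma}\label{L:par}
The map $f\mapsto m$ is a homeomorphism from $\widehat\rH^{3/2}$ onto $\cM$. It and its inverse map bounded sets to bounded sets. On bounded sets, $1\le\ell\le C$ and
\begin{equation}\label{CA}
|z(\alpha)-z(\beta)|\ge C^{-1}|\alpha-\beta|,\qquad\alpha,\beta\in\RR.
\end{equation}
\end{Lemma}

\begin{proof}
An increasing homeomorphism $\Sigma$ of $\Ss$ is $k$-quasisymmetric if $|\Sigma(I)|\le k|\Sigma(J)|$ for all adjacent intervals $I,J$ of equal length. In this case $[\varphi\circ\Sigma^{\pm1}]_{1/2}\le C(k)[\varphi]_{1/2}$ for all $\varphi$; see \cite{BA,NS}.

Let $\varphi\in\rH^{1/2}(\Ss)$ be real, let $\varpi=(1+\varphi^2)^{1/2}\ge1$, and denote the average over $I$ by the subscript $I$. Since $[\varpi]_{1/2}\le[\varphi]_{1/2}$ and $\rH^{1/2}\subset\mathrm{BMO}$, we have for $I,J$ as above
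\[
\varpi_I\le(1+C[\varphi]_{1/2})\varpi_J,\qquad 1\le\varpi_I(1/\varpi)_I\le1+|\varpi-\varpi_I|_I\le1+C[\varphi]_{1/2}.
\]
Hence the normalized primitives of $\varpi$ and of $1/\varpi$ are quasisymmetric, with constants depending only on $[\varphi]_{1/2}$. Taking $\varphi=f'$, and noting that $\langle m\rangle=\langle f'\Sigma'\rangle$, we bound $m$ in terms of $f$. Conversely, let $m\in\cM$ and define $\ell$ and $z$ by \eqref{gauge}. Taking $\varphi=m$, we see that $z$ parametrizes the graph of some $f\in\widehat\rH^{3/2}$ with $f'=m\circ z_1^{-1}$, and we bound $f$ in terms of $m$.

If $f_j\to f$, or if $m_j\to m$, then $\Sigma_j^{\pm1}\to\Sigma^{\pm1}$ uniformly, and the derivatives of $\Sigma_j^{\pm1}$ are bounded in $\rL^2$. By interpolation, $\varphi\circ\Sigma_j^{\pm1}\to\varphi\circ\Sigma^{\pm1}$ in $\rH^{1/2}$ for smooth $\varphi$. Density and the uniform bound for the compositions give continuity in both directions.

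Finally, the arc above an interval $I$ has length at most $|I|(1+(f'_I)^2)^{1/2}+\int_I|f'-f'_I|$. This is at most $1+C[f']_{1/2}$ times the chord, which proves \eqref{CA}.
\end{proof}

From now on $m,\tilde m\in\cM$ have $\rH^{1/2}$-norm at most $M$, and they are smooth unless stated otherwise. Constants $C$ depend only on $M$ and on the physical parameters. Quantities belonging to $\tilde m$ carry a tilde, and $\df$ denotes differences, as in $\df z=z-\tilde z$. We put
\[
N:=(1+\|\tau'\|_2^2)^{1/2},\qquad \cN:=N+\tilde N,\qquad w:=\df\tau,\qquad W:=\|w\|_{\rH^{1/2}}+\cN\|w\|_2.
\]
Note that $[\tau]_{1/2}\le M$ and $N\le1+[m]_1$. By \eqref{gauge}, the periodic function $p:=z-\mathrm{id}$ satisfies
\begin{equation}\label{pest}
\begin{gathered}
\|p\|_{\mathrm W^{1,\infty}}+\|p\|_{\rH^{3/2}}\le C,\qquad\|p\|_{\rH^2}\le CN,\\
|\df\ell|+\|\df p\|_{\rH^1}\le C\|w\|_2,\qquad\|\df p\|_{\rH^{3/2}}\le C\|w\|_{\rH^{1/2}}.
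\end{gathered}
\end{equation}

\subsection{The boundary integral equation}
For $x\notin\Gamma$ and $\zeta=x-z(\beta)$, the periodic single- and double-layer potentials of \cite{BM1,BM2} read, in complex notation,
\begin{align*}
\mathcal S[F](x)&=-\frac1{8\pi}\int_\Ss\Big(\log\big|\sin\tfrac\zeta2\big|^2\,F-i\im\zeta\;\overline{\cot\tfrac\zeta2}\;\bar F\Big)\rd\beta,\\
\mathcal D[\varphi](x)&=\frac1{4\pi}\int_\Ss\Big(2\partial_\beta\big(\arg\sin\tfrac\zeta2\big)\,\varphi+\partial_\beta\big(\im\zeta\;\overline{\cot\tfrac\zeta2}\big)\,\bar\varphi\Big)\rd\beta.
\end{align*}
Let $F$ and $\varphi$ be smooth, with $\langle F\rangle=0$. The following facts are \cite[Theorem 2.2]{BM1} and \cite[Theorem 2.1]{BM2}. With suitable pressures, both potentials solve the Stokes equations with viscosity $1$ in $\Omega^\pm$, classically up to $\Gamma$, and velocity and pressure have opposite limits as $x_2\to\pm\infty$. The single layer is continuous and has $[T_1]\nu=-F/\ell$. The double layer has jump $\varphi$ and $[T_1]\nu=0$, and its stress vanishes at infinity. We also use that the first four lines of \eqref{STOKES} have at most one classical solution \cite[Proposition 2.2]{BM2}.

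On the interface we write $\zeta=z(\alpha)-z(\beta)$ and introduce
\[
A(\alpha,\beta):=\log\frac{\sin(\zeta/2)}{\sin((\alpha-\beta)/2)},\qquad B(\alpha,\beta):=\im\zeta\;\overline{\cot(\zeta/2)}.
\]
The quotient in $A$ has nonnegative real part because $\Gamma$ is a graph, and $\log$ is the principal branch. Both functions are smooth and symmetric on $\Ss^2$. Define
\[
\VV\varphi:=-\frac1{2\pi}\int_\Ss(2\re A\,\varphi-iB\bar\varphi)\rd\beta,\quad
\EE\varphi:=-\frac1{4\pi}\int_\Ss(2\im A\,\varphi+B\bar\varphi)\rd\beta,\quad\DD\varphi:=\EE\varphi'.
\]
The Fourier series of $\log\sin^2(\cdot/2)$ shows that the trace of $\mathcal S[F]$ is $\frac14(\Lambda^{-1}+\VV)F$. The operator $\DD$ is the direct value of the double layer, so the traces of $\mathcal D[\varphi]$ are $\DD\varphi\pm\varphi/2$. The next lemma is proved in Appendix~\ref{SA}.

\begin{Lemma}\label{L:ker}
We have
\[
\|(A,B)\|_{\rH^1(\Ss^2)}\le C,\qquad\|(A,B)\|_{\rH^{3/2}(\Ss^2)}\le CN,\qquad\|\df(A,B)\|_{\rH^1(\Ss^2)}\le CW.
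\]
Consequently, for $\mathbb T\in\{\VV,\EE\}$,
\begin{align*}
\|\mathbb T\|_{\rH^{s-1}\to\rH^s}&\le C,\qquad\|\df\mathbb T\|_{\rH^{s-1}\to\rH^s}\le CW&&(0\le s\le1),\\
\|\mathbb T\|_{\rH^{s-3/2}\to\rH^s}&\le CN&&(0\le s\le3/2).
\end{align*}
\end{Lemma}

\begin{Lemma}\label{L:inv}
For $0\le s\le1$, the operator $1-b\DD$ is invertible on $\rH^s(\Ss)^2$, and the norm of its inverse is at most $C$.
\end{Lemma}

\begin{proof}
We first locate the spectrum by the classical energy argument. Complexify the real-linear operator $\DD$, and let $\DD\varphi=\lambda\varphi$ with $\lambda\ne0$ and $\varphi\ne0$. Then $\varphi$ is smooth, and it is not constant because $\DD$ annihilates constants. Let $\mathsf t$ be the traction of $\mathcal D[\varphi]$ on $\Gamma$. Green's formula gives
\[
E^\pm:=2\int_{\Omega^\pm}|D\mathcal D[\varphi]|^2\rd x=\mp\Big(\lambda\pm\frac12\Big)\int_\Gamma\sum_k\varphi_k\bar{\mathsf t}_k\rd s.
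\]
If $E^+=E^-=0$, then $\mathcal D[\varphi]$ is a periodic rigid motion in each phase, so its jump $\varphi$ is constant. This is excluded, and thus $2\lambda=(E^+-E^-)/(E^++E^-)\in[-1,1]$.

The eigenvalues $\lambda_j$ of $\mathbb K:=\pm b\DD$ therefore satisfy $|\lambda_j|\le|b|/2<1$, and the Hilbert--Schmidt norm $\|\mathbb K\|_{\rm HS}$ is at most $C$ by Lemma~\ref{L:ker}. Carleman's inequality \cite[Section XI.6]{DS} states that
\[
\|(1-\mathbb K)^{-1}\|\prod_j\big|(1-\lambda_j)e^{\lambda_j}\big|\le\exp\big(\tfrac12(1+\|\mathbb K\|_{\rm HS}^2)\big).
\]
Since $\sum|\lambda_j|^2\le\|\mathbb K\|^2_{\rm HS}$, the product is at least $\exp(-\|\mathbb K\|_{\rm HS}^2/(2-|b|))$. Hence $(1\pm b\DD)^{-1}$ has norm at most $C$ on $\rL^2$. As $\EE$ is symmetric, $\partial(1-b\DD)=(1+b\DD)^*\partial$; compare \cite{MP2}. This gives the claim for $s=1$, and interpolation gives it for $0<s<1$.
\end{proof}

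Let $u:=v\circ z$ be the velocity on the interface, and put
\[
G:=-\frac\Theta\sigma\,\ell z_2\,n,\qquad F:=\tau'+G,\qquad U:=u+H\tau.
\]
By \eqref{gauge} we have $\langle G\rangle=0$. Equation \eqref{BIE} below is a periodic version of the equation of Rallison and Acrivos \cite{RA}; see also \cite{BM2}.

\begin{Proposition}\label{P:u}
The function $u$ is the solution to
\begin{equation}\label{BIE}
u=b\DD u+(\Lambda^{-1}+\VV)F,
\end{equation}
and it satisfies
\begin{gather}
\|u\|_{\rH^{1/2}}\le C,\qquad\|u\|_{\rH^1}\le CN,\qquad\|U\|_{\rH^{3/2}}\le CN^2,\label{uest}\\
\|\df u\|_{\rH^{1/2}}\le CW,\qquad\|\df U\|_{\rH^1}\le C\cN W.\label{duest}
\end{gather}
\end{Proposition}

\begin{proof}
By Lemma~\ref{L:inv}, \eqref{BIE} has a unique solution $u$, which is smooth. The field $\sigma\mathcal S[F]+(\mu^+-\mu^-)\mathcal D[u]$ has the traces $\mu^\pm u$. Divided by $\mu$, it solves the first four lines of \eqref{STOKES}, and so it equals $v$.

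By \eqref{pest}, $\|G\|_\infty+\|G\|_{\rH^{1/2}}\le C$ and $\|\df G\|_2\le C\|w\|_2$. Therefore $\|F\|_{\rH^{-1/2}}\le C$, $\|F\|_2\le CN$, and $\|\df F\|_{\rH^{-1/2}}\le CW$. Lemmas~\ref{L:ker} and~\ref{L:inv} now give the first two bounds in \eqref{uest}. The third follows from
\begin{equation}\label{Ueq}
U=b\EE u'+\VV F+\Lambda^{-1}G.
\end{equation}
For \eqref{duest} we apply the same lemmas to
\begin{align*}
(1-b\DD)\df u&=b(\df\EE)\tilde u'+(\df\VV)\tilde F+(\Lambda^{-1}+\VV)\df F,\\
\df U&=b(\df\EE)\tilde u'+(\df\VV)\tilde F+b\EE\df u'+\VV\df F+\Lambda^{-1}\df G.
\end{align*}
In the second line, $\df\EE$ and $\df\VV$ map $\rL^2$ to $\rH^1$ with norm at most $CW$, while $\EE$ and $\VV$ map $\rH^{-1/2}$ to $\rH^1$ with norm at most $CN$.
\end{proof}

The slope will be driven by $\omega^2\,n\cdot u'$. Although $\omega$ is not uniformly bounded, this quantity equals $-\Lambda m$ up to a relatively small error. This is the key estimate, and its proof is also given in Appendix~\ref{SA}.

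\begin{Proposition}\label{P:key}
Let $P(m):=\omega^2\,n\cdot u'+\Lambda m$. For every $m_0\in\cM$, not necessarily smooth, and every $\ve>0$, there are $\delta,K>0$ such that
\[
\|P(m)\|_2\le\ve[m]_1+K\qquad\text{for all smooth $m\in\cM$ with $\|m-m_0\|_{\rH^{1/2}}\le\delta$.}
\]
\end{Proposition}

\section{The evolution problem}\label{S3}

\subsection{The equations for the tangent and the slope}
Let $f$ be a solution. By Lemma~\ref{L:par}, $m$ is continuous in time with values in $\cM$, and it is smooth for $t>0$. The kinematic condition says that $\partial_tz=u-\gamma z'$ for some real function $\gamma$. We differentiate this in $\alpha$ and separate the normal and tangential parts. With $S:=\tau\cdot u'$ this yields
\begin{align}
\partial_t\tau+\gamma\tau'&=\ell^{-1}(u'-S\tau),\label{taueq}\\
\partial_tm+\gamma m'&=\ell^{-1}(-\Lambda m+P(m)),\label{meq}
\end{align}
and $\partial_t\ell=S-\ell\gamma'$. Together with $\langle\partial_tz_1\rangle=0$, the last relation determines $\gamma$:
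\begin{equation}\label{gam}
\gamma=\gamma_0+\langle u_1-\gamma_0z_1'\rangle,\qquad\gamma_0:=\ell^{-1}\partial^{-1}S.
\end{equation}

\begin{Lemma}\label{L:gam}
We have $\|\gamma\|_2\le C$ and $\|\gamma'\|_2\le CN$. Moreover, for real $\varphi\in\rL^2(\Ss)$,
\begin{equation}\label{dgam}
\Big|\int_\Ss\varphi\,\df\gamma\Big|\le CW\big(\|\varphi\|_1+\|\varphi\|_{\rH^{-1/2}}\big).
\end{equation}
\end{Lemma}

\begin{proof}
The bound for $\gamma'$ follows from \eqref{uest}. Let $\Phi=\partial^{-1}\varphi$ and $\|\varphi\|_*=\|\varphi\|_1+\|\varphi\|_{\rH^{-1/2}}$. By \eqref{Lam},
\[
\|\Phi\|_\infty+\|\Phi\tau\|_{\rH^{1/2}}+\|\Phi\tilde\tau\|_{\rH^{1/2}}\le C\|\varphi\|_*.
\]
Thus $|\int\varphi\,\partial^{-1}S|=|\int\Phi\tau\cdot u'|\le C\|\varphi\|_*$, which bounds $\gamma_0$ and $\gamma$ in $\rL^2$. Since $\df S=w\cdot u'+\tilde\tau\cdot\df u'$, we also obtain from \eqref{uest} and \eqref{duest} that
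\[
\Big|\int\varphi\,\partial^{-1}\df S\Big|\le C\big(N\|w\|_2+\|\df u\|_{\rH^{1/2}}\big)\|\varphi\|_*\le CW\|\varphi\|_*.
\]
In addition, $|\df\ell|\,\|\partial^{-1}\tilde S\|_\infty\le CW$. This proves \eqref{dgam} with $\gamma_0$ in place of $\gamma$, and in particular $\|\df\gamma_0\|_2\le CW$. By \eqref{pest} and \eqref{duest}, the constants in \eqref{gam} then differ by at most $CW$.
\end{proof}

\subsection{A priori estimates}

\begin{Proposition}\label{P:apriori}
For every $m_0\in\cM$, not necessarily smooth, there is $\delta_0>0$ with the following property. Given $\delta\in(0,\delta_0]$, there are $T,K>0$ such that every solution with $\|m(0)-m_0\|_{\rH^{1/2}}\le\delta/4$ satisfies
\begin{gather}
\|m(t)-m_0\|_{\rH^{1/2}}\le\delta,\qquad\int_0^tN^2\le K,\label{ap1}\\
\|m(t)\|_{\rH^1}+\|f(t)\|_{\rH^2}\le Kt^{-7/4}\label{ap2}
\end{gather}
for all $t\in(0,T]$ in its interval of existence.
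\end{Proposition}

\begin{proof}
Let $M=\|m_0\|_{\rH^{1/2}}+1$ and $\delta_0\le1$.\medskip

\noindent{\bf The critical estimate.} For real $\eta$, write $\int\gamma\eta'\Lambda\eta$ in terms of Fourier coefficients and symmetrize in the two frequencies $j,k$ of $\eta$. The resulting symbol $\frac i2(j|k|+k|j|)$ vanishes for $jk\le0$, and otherwise its modulus is at most $|j+k||jk|^{1/2}$. Let $\eta_\sharp$ have the Fourier coefficients $|k|^{1/2}|\hat\eta(k)|$. Then
\[
\Big|\int\gamma\eta'\Lambda\eta\Big|\le C\|\gamma'\|_2\|\eta_\sharp\|_4^2\le CN[\eta]_{1/2}[\eta]_1.
\]
Also, $|\int\gamma\eta'\eta|=\frac12|\int\gamma'\eta^2|\le CN\|\eta\|_{\rH^{1/2}}^2$.

Fix a smooth function $\bar m$ with $\|\bar m-m_0\|_{\rH^{1/2}}\le\delta/8$, and let $\eta=m-\bar m$. By \eqref{meq},
\[
\partial_t\eta+\gamma\eta'+\ell^{-1}\Lambda\eta=\ell^{-1}(P(m)-\Lambda\bar m)-\gamma\bar m'.
\]
We test with $(1+\Lambda)\eta$. As long as $\|m-m_0\|_{\rH^{1/2}}\le\delta_0$, Lemma~\ref{L:gam} gives
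\[
\frac12\ddt\|\eta\|_{\rH^{1/2}}^2+\frac1{C_0}[\eta]_1^2\le C_0\big(\delta_0N+\|P(m)\|_2+\|\bar m\|_{\rC^1}\big)(1+[\eta]_1),
\]
where $C_0$ depends on $M$ but not on $\bar m$. Apply Proposition~\ref{P:key} with $\ve=1/(8C_0^2)$, and choose $\delta_0\le\ve$ so small that its conclusion holds in the $\delta_0$-ball around $m_0$. Since $N\le1+[\bar m]_1+[\eta]_1$, Young's inequality leads to
\[
\ddt\|\eta\|_{\rH^{1/2}}^2+\frac1{C_0}[\eta]_1^2\le K_0,
\]
with $K_0$ depending on $m_0$ and $\bar m$. We integrate from $t'>0$ and let $t'\to0$. Since $\|\eta(0)\|_{\rH^{1/2}}\le3\delta/8$, a continuity argument shows that $\|\eta(t)\|_{\rH^{1/2}}\le\delta/2$ for $t\le T:=\min\{1,\delta^2/(10K_0)\}$. This proves \eqref{ap1}.\medskip

\noindent{\bf Smoothing.} Differentiate \eqref{taueq} and test with $\tau'$. Using $\tau\cdot\tau'=0$ and $u''=-\Lambda\tau'+U''$, we get
\[
\frac12\ddt N^2+\frac1\ell[\tau]_{3/2}^2=\frac1\ell\int U''\cdot\tau'-\int\Big(\frac S\ell+\frac{\gamma'}2\Big)|\tau'|^2\le CN^2[\tau]_{3/2},
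\]
by \eqref{uest} and $\|\tau'\|_4^2\le C[\tau]_1[\tau]_{3/2}$. Hence $(N^2)'\le CN^4$, and \eqref{ap1} yields $N^2(t)\le e^{CK}N^2(s)$ for $0<s<t$. Averaging over $s$ and enlarging $K$, we obtain $N^2(t)\le K/t$.

It remains to bound the slope. Let $a=\min\tau_1\in(0,1]$. Since $|\tau(\alpha)-\tau(\beta)|\le N|\alpha-\beta|^{1/2}$, we have $\omega=1/\tau_1\ge1/(2a)$ on an interval of length $a^2/N^2$. But $\|\omega\|_4\le C$, and therefore $\|\omega\|_\infty=1/a\le CN$. Now \eqref{ap2} follows from $|m'|=\omega^2|\tau'|$ and $\|f''\|_2^2=\ell^{-1}\int\omega^5|\tau'|^2$.
\end{proof}

\subsection{The difference of two solutions}
The following estimate has the logarithmic form familiar from Yudovich's uniqueness proof \cite{Yu}.

\begin{Proposition}\label{P:diff}
Let $f,\tilde f$ be solutions with $\|m\|_{\rH^{1/2}},\|\tilde m\|_{\rH^{1/2}}\le M$ on $[0,T]$ and $\int_0^T\cN^2<\infty$. Then $Y:=\|\tau-\tilde\tau\|_2^2$ satisfies
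\[
Y(t)\le100\,\big(Y(0)/100\big)^{\exp(-C\int_0^t\cN^2)},\qquad 0\le t\le T.
\]
\end{Proposition}

\begin{proof}
By \eqref{taueq},
\[
\partial_tw+\gamma w'=\ell^{-1}\big(-\Lambda w+\df U'-(S\tau-\tilde S\tilde\tau)\big)+\df(\ell^{-1})(\tilde u'-\tilde S\tilde\tau)-(\df\gamma)\tilde\tau'.
\]
We test with $w$. As $\tau$ and $\tilde\tau$ are unit vectors, $(S\tau-\tilde S\tilde\tau)\cdot w=\frac12(S+\tilde S)|w|^2$. This term and the transport term contribute at most $C\cN\|w\|_4^2\le C\cN WY^{1/2}$. By \eqref{pest}, \eqref{uest}, and \eqref{duest}, the terms with $\df U'$ and $\df(\ell^{-1})$ obey the same bound.

For the last term we use \eqref{dgam} with $\varphi=\tilde\tau'\cdot w$. Here $\|\varphi\|_1\le\cN Y^{1/2}$ and $\|\varphi\|_2\le2\cN$. Splitting the Fourier series at $|k|=1/Y$, we find
\[
\|\varphi\|_{\rH^{-1/2}}^2\le C\log(2+1/Y)\|\varphi\|_1^2+CY\|\varphi\|_2^2\le C\cN^2Y\log(100/Y),
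\]
since $Y\le8\pi$. Altogether,
\[
\tfrac12Y'+\ell^{-1}[w]_{1/2}^2\le C\cN W\big(Y\log(100/Y)\big)^{1/2}.
\]
Because $W\le[w]_{1/2}+2\cN Y^{1/2}$, this implies $Y'\le C\cN^2Y\log(100/Y)$. Osgood's lemma gives the claim.
\end{proof}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that all data have zero mean.\medskip

\noindent{\bf Uniqueness.} Every solution has $N^2$ integrable near $t=0$, by \eqref{ap1}. Proposition~\ref{P:diff} shows that two solutions with the same datum have the same $\tau$, and hence coincide. Consequently, if a datum admits a solution, it admits a unique maximal one. By Theorem~A, applied from a positive time, a maximal solution with $T_+<\infty$ is not bounded in $\rH^2$ near $T_+$. For data in $\rH^r$, $r\in(3/2,2)$, it is the maximal solution of Theorem~A.\medskip

\noindent{\bf Convergence of solutions.} Fix $f_0\in\widehat\rH^{3/2}$ with slope $m_0\in\cM$. Let $T$ be given by Proposition~\ref{P:apriori} for $\delta=\delta_0$, and let $\mathcal O$ be the open set of data whose slopes lie at distance less than $\delta_0/4$ from $m_0$. By \eqref{ap2}, every maximal solution starting in $\mathcal O$ has $T_+>T$.

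Let $(f_j)$ be maximal solutions with $f_j(0)\to\tilde f_0\in\mathcal O$. By \eqref{ap1} and Proposition~\ref{P:diff}, $(\tau_j)$ is a Cauchy sequence in $\rC([0,T],\rL^2)$. On $[t_1,T]$, with $t_1>0$, the slopes $m_j$ are bounded in $\rH^1\subset\rL^\infty$. They therefore form a Cauchy sequence in $\rC([t_1,T],\rL^2)$ and, by interpolation, in $\rC([t_1,T],\rH^{1/2})$.

Now apply Proposition~\ref{P:apriori} at the slope $\tilde m_0$ of $\tilde f_0$. For each small $\delta$ it provides $t_1>0$ such that $\|m_j(t)-\tilde m_0\|_{\rH^{1/2}}\le\delta$ on $[0,t_1]$ for all large $j$. Hence $(m_j)$ converges in $\rC([0,T],\cM)$. By Lemma~\ref{L:par}, $f_j\to f$ in $\rC([0,T],\rH^{3/2})$ for some $f$ with $f(0)=\tilde f_0$. This limit satisfies $\|f(t)\|_{\rH^2}\le Kt^{-7/4}$.\medskip

\noindent{\bf Existence.} Choose the data $f_j(0)$ above to be smooth, so that the $f_j$ exist by Theorem~A. For $t_1\in(0,T)$, let $f^*$ be the solution from Theorem~A with $f^*(t_1)=f(t_1)\in\rH^{7/4}$. Proposition~\ref{P:diff}, applied to $f_j$ and $f^*$ from time $t_1$ on, shows that $f=f^*$ where both are defined. Since $f$ is bounded in $\rH^2$ on $[t_1,T]$, the solution $f^*$ exists beyond $T$. As $t_1$ is arbitrary, $f$ is smooth and solves \eqref{STOKES} for $t>0$. This proves (i).\medskip

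\noindent{\bf Proof of (ii) and (iii).} We have shown that each point of $\widehat\rH^{3/2}$ has an open neighborhood $\mathcal O$ and a time $T$ such that $T_+>T$ on $\mathcal O$ and the solution map $\mathcal O\to\rC([0,T],\rH^{3/2})$ is continuous. For (ii), cover a compact piece of the orbit by finitely many such sets and iterate, with the least of their times as step size. For (iii), apply the same fact at the limit of $f(t_j)$ to extend $f$ beyond $T_+$. The last assertion of (iii) follows from the compactness of the embedding $\rH^r\subset\rH^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $\mathcal O$ and $T$ as above for the datum $0$. If $f_0\to0$ in $\widehat\rH^{3/2}$, then $f\to0$ in $\rC([0,T],\rH^{3/2})$, while $f(T)$ stays bounded in $\rH^2$. Hence $f(T)\to0$ in $\rH^{7/4}$, and we apply the last part of Theorem~A from time $T$ on.
\end{proof}

\section{Breakdown of graph solutions}\label{S4}

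In this section $\langle f\rangle$ is arbitrary, and $\chi$ is the indicator function of $\Omega^-$. For divergence-free test fields $\varphi$, \eqref{STOKES} gives
\begin{equation}\label{weak}
\int2\mu Dv:D\varphi\rd x=\sigma\int_\Gamma\nu\cdot(\nabla\varphi)\nu\rd s-\Theta\int\chi\varphi_2\rd x.
\end{equation}
After magnification we shall arrive at a problem in the whole plane. Let $\cH$ be the Hilbert space of divergence-free fields $\varphi\in\rH^1_{\rm loc}(\RR^2)^2$ with $\nabla\varphi\in\rL^2$, modulo constants. Smooth compactly supported fields are dense in $\cH$, and $\|\nabla\varphi\|_2^2=2\|D\varphi\|_2^2$.

Consider a smooth embedded curve $\Gamma_*$ that agrees with the $x_1$-axis outside a compact set. Let $\chi_*$ be the indicator of the region below it, $\nu$ the outer normal of this region, and $\mu_*=\mu^-\chi_*+\mu^+(1-\chi_*)$. By the Lax--Milgram lemma there is a unique $v_*\in\cH$ with
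\begin{equation}\label{weak*}
\int_{\RR^2}2\mu_*Dv_*:D\varphi\rd x=\sigma\int_{\Gamma_*}\nu\cdot(\nabla\varphi)\nu\rd s
\end{equation}
for all divergence-free test fields $\varphi$. The following interface is constructed in Appendix~\ref{SB}.

\begin{Lemma}\label{L:finger}
There are such a curve $\Gamma_*$, with $\nu_2\ge0$, and a function $0\le\psi\in\rC_c^\infty(\RR^2)$ such that $\Gamma_*\cap\supp\psi$ lies in a vertical segment of $\Gamma_*$ and
\begin{equation}\label{sign}
\int_{\Gamma_*}\partial_2\psi\;v_*\cdot\nu\rd s<0.
\end{equation}
\end{Lemma}

The integral in \eqref{sign} does not change when a constant is added to $v_*$. Theorem~\ref{T2} will be a consequence of the next result.

\begin{Proposition}\label{P:break}
Let $\bar f\in\rC^\infty(\Ss)$ vanish near $0$. There is $\phi\in\rC_c^\infty(\RR)$ such that the $2\pi$-periodic function given by $\bar f+\lambda\phi(\cdot/\lambda)$ on $[-\pi,\pi]$ has lifespan $T_+\le\lambda$ for all small $\lambda>0$.
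\end{Proposition}

\begin{proof}
Parametrize $\Gamma_*$ by arclength as $(y_1,y_2)$, so that $y_1'\ge0$. Add to $y_1$ the term $j^{-1}\int_0^s\varsigma$, where $0\le\varsigma\in\rC_c^\infty(\RR)$ is positive on $\{y_1'=0\}$. The resulting curves are graphs of functions $\phi_j\in\rC_c^\infty(\RR)$, and they converge smoothly to $\Gamma_*$.

Choose a smooth field $X_*$ with $|X_*|\le1$ and $X_*=\nu$ on $\Gamma_*$, and choose $\rho>0$ such that, outside the disc $B_\rho$, we have $X_*=e_2$ and all these curves agree with the $x_1$-axis. Then
\[
\ve_j:=\frac1j+\int_{\mathrm{graph}\,\phi_j}(1-X_*\cdot\nu)\rd s+\int_{\mathrm{graph}\,\phi_j}\psi\nu_2\rd s\longrightarrow0.
\]
Suppose that no $\phi_j$ has the asserted property. Then there are $\lambda=\lambda_j\to0$ such that the solution $f$ with datum $\bar f+\lambda\phi_j(\cdot/\lambda)$ exists on $[0,\lambda]$. Below, $j$ is large and the constants do not depend on $j$.\medskip

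\noindent{\bf The energy.} Let $L(t)$ be the length of $\Gamma(t)$, and fix $R\ge|\langle f(0)\rangle|+L(0)+1$ independently of $j$. As long as $L(t)\le L(0)+1$, we have $\|f(t)\|_\infty\le R$.

The horizontal mean of $v_2$ is constant and has the limits $\pm c_2/\mu^\pm$, so it vanishes. The horizontal mean of $v_1$ is affine and bounded for $\pm x_2>R$. It thus equals $\pm c_1/\mu^\pm$ there, and it has a zero in $[-R,R]$. Poincar\'e's inequality yields
\begin{equation}\label{poinc}
\|v\|_{\rH^1(\Ss\times(-2R,2R))}\le C\|\nabla v\|_2.
\end{equation}
By the divergence theorem, it follows that for each fixed smooth function $\Psi$
\begin{equation}\label{flux}
\Big|\int_\Gamma\Psi\,v\cdot\nu\rd s\Big|\le C_\Psi\|\nabla v\|_2.
\end{equation}
The layer representation shows that $\nabla v$ decays exponentially. So we may multiply the Stokes equations by $v$ and integrate by parts. With Korn's identity and \eqref{flux} we get
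\begin{equation}\label{energy}
\sigma L'=-\int2\mu|Dv|^2\rd x-\Theta\int_\Gamma x_2\,v\cdot\nu\rd s\le-C^{-1}\|\nabla v\|_2^2+C.
\end{equation}
Hence $L\le L(0)+1$ holds on all of $[0,\lambda]$, and $\int_0^\lambda\|\nabla v\|_2^2\le C$.\medskip

\noindent{\bf The relative energy.} Let $a(t)\in\RR^2$ solve
\[
a'(t)=\fint_{B_{\lambda\rho}(a(t))}v(t)\rd x,\qquad a(0)=0.
\]
The right side is Lipschitz in $a$ with constant $C\lambda^{-1}\|\nabla v(t)\|_2$, which is integrable in time. By \eqref{poinc} and $\rH^1\subset\rL^8$, we have $|a'|\le C\lambda^{-1/4}\|\nabla v\|_2$ while $|a|\le1$. Thus $a$ exists on $[0,\lambda]$, and $|a|\le C\lambda^{1/4}$.

Let $\bar X(x_1)=(-\bar f',1)/(1+\bar f'^2)^{1/2}$ and $Z=X_*-e_2$, and put
\[
X(t,x):=\bar X(x_1)+Z\Big(\frac{x-a(t)}\lambda\Big),\qquad\cE(t):=\int_{\Gamma(t)}(1-X\cdot\nu)\rd s.
\]
The second summand of $X$ is supported where $\bar X=e_2$. Therefore $|X|\le1$, the integrand of $\cE$ is nonnegative, and $\cE(0)\le\lambda\ve_j$. Integrating by parts,
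\[
\cE=L-\int_\Ss(\bar X_2+f\bar X_1')\rd\xi-\frac1\lambda\int\chi\,(\vdiv Z)\Big(\frac{x-a}\lambda\Big)\rd x.
\]
Since $\chi$ is transported by $v$, this gives
\[
\cE'=L'-\int_\Gamma\bar X_1'\,v\cdot\nu\rd s-\frac1{\lambda^2}\int\chi\,(v-a')\cdot(\nabla\vdiv Z)\Big(\frac{x-a}\lambda\Big)\rd x.
\]
The last two terms are bounded by $C\|\nabla v\|_2$, by \eqref{flux} and by Poincar\'e's inequality on $B_{\lambda\rho}(a)$. From \eqref{energy} we conclude that
\begin{equation}\label{rel}
\cE(t)+\int_0^t\|\nabla v\|_2^2\le C(t+\lambda\ve_j),\qquad0\le t\le\lambda.
\end{equation}

\noindent{\bf Passage to the limit.} For $0\le t\le1$ set
\[
\chi_j(t,x):=\chi(\lambda t,a(\lambda t)+\lambda x),\qquad v_j(t,x):=v(\lambda t,a(\lambda t)+\lambda x)-a'(\lambda t),
\]
and let $\Gamma_j(t)$ and $\mu_j$ be the corresponding interface and viscosity. Then $v_j$ has mean zero on $B_\rho$, equation \eqref{weak} holds with $\Theta\lambda_j^2$ in place of $\Theta$, and
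\begin{equation}\label{transp}
\ddt\int\chi_j\Psi\rd x=\int\chi_jv_j\cdot\nabla\Psi\rd x\qquad\text{for all }\Psi\in\rC_c^\infty(\RR^2).
\end{equation}
Let $t_j:=\ve_j^{1/2}$. For every disc $B\supset B_\rho$ and all large $j$, \eqref{rel} gives
\begin{equation}\label{resc}
\fint_0^{t_j}\|\nabla v_j\|_{\rL^2(B)}^2\rd t\le C,\qquad\sup_{t\le t_j}\int_{\Gamma_j(t)\cap B}(1-X_*\cdot\nu)\rd s\le Ct_j,
\end{equation}
with $C$ independent of $B$. Along a subsequence, $\fint_0^{t_j}v_j\rd t$ converges weakly in $\rH^1_{\rm loc}$ to some $\bar v\in\cH$.

By \eqref{transp} and \eqref{resc}, $\chi_j(t)\to\chi_*$ in the sense of distributions, uniformly for $t\le t_j$. All these functions are indicators, so the convergence holds in $\rL^2_{\rm loc}$, again uniformly. This allows us to pass to the limit in the time averages of $\int2\mu_jDv_j:D\varphi$ and of the right side of \eqref{transp}.

For the capillary term, note that $\Gamma_j(t)$ has locally bounded length, because
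\[
\int_{\Gamma_j}\Psi\rd s=\int_{\Gamma_j}\Psi(1-X_*\cdot\nu)\rd s+\int\chi_j\vdiv(\Psi X_*)\rd x.
\]
As $|\nu-X_*|^2\le2(1-X_*\cdot\nu)$, it follows from \eqref{resc} that, uniformly for $t\le t_j$,
\[
\int_{\Gamma_j}\nu\cdot(\nabla\varphi)\nu\rd s=\int\chi_j\vdiv\big((\nabla\varphi)X_*\big)\rd x+o(1)\longrightarrow\int_{\Gamma_*}\nu\cdot(\nabla\varphi)\nu\rd s.
\]
Thus $\bar v$ solves \eqref{weak*}, and $\bar v=v_*$ up to a constant.\medskip

\noindent{\bf The contradiction.} Since $\Gamma_j(t)$ is a graph, $\int\chi_j(t)\partial_2\psi\rd x=\int_{\Gamma_j(t)}\psi\nu_2\rd s\ge0$. At $t=0$ this quantity is at most $\ve_j=t_j^2$. Using \eqref{transp} with $\Psi=\partial_2\psi$, we obtain
\[
0\le\frac1{t_j}\int\chi_j(t_j)\partial_2\psi\rd x\le t_j+\fint_0^{t_j}\!\!\int\chi_jv_j\cdot\nabla\partial_2\psi\rd x\rd t\longrightarrow\int_{\Gamma_*}\partial_2\psi\;\bar v\cdot\nu\rd s.
\]
The limit is negative by \eqref{sign}, a contradiction.
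\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The functions $\lambda\phi(\cdot/\lambda)$ are $O(1)$ in $\mathrm W^{1,\infty}$ and $O(\lambda^{3/2-r})$ in $\rH^r$ for $1\le r\le2$. So (ii) is Proposition~\ref{P:break} with $\bar f=0$.

For (i) we may assume $r\ge1$. If $f$ is smooth and $\varsigma$ is a cutoff function equal to $1$ near $0$, then $\varsigma(\cdot/\lambda)(f-f(0))$ is also $O(\lambda^{3/2-r})$ in $\rH^r$. Hence the smooth functions that are constant near $0$ are dense in $\rH^r(\Ss)$. After a vertical translation, Proposition~\ref{P:break} applies to each of them.
\end{proof}

\appendix

\section{Estimates for the kernels}\label{SA}

\begin{proof}[Proof of Lemma~\ref{L:ker}]
Let $d=(d_0,d_1)$ with
\[
d_0:=\tfrac12(p(\alpha)-p(\beta)),\qquad d_1:=d_0\cot\tfrac{\alpha-\beta}2.
\]
Since $\zeta/2=(\alpha-\beta)/2+d_0$, the addition formulas give
\[
A=\log Q,\qquad\bar B=\frac{2(\im d_1\cos d_0-\im d_0\sin d_0)}Q,\qquad Q:=\cos d_0+d_1\frac{\sin d_0}{d_0}.
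\]
We have $|d|\le C$ and $\re Q\ge0$. Moreover $|Q|\ge1/C$, by \eqref{CA} and the inequality $|\sin(\zeta/2)|\ge\pi^{-1}\mathrm{dist}(\zeta,2\pi\ZZ)$. Thus $(A,B)=\Phi(d)$ for a function $\Phi\in\rC_c^\infty(\CC^2,\CC^2)$ that depends only on $M$.

The map $p\mapsto d_1$ is linear. It sends $e^{ik\alpha}$ to a combination of the modes $e^{i(j\alpha+(k-j)\beta)}$, with $j$ between $0$ and $k$ and with coefficients of modulus at most $1$. Different $k$ give different modes. Therefore
\[
\|d\|_{\rH^s(\Ss^2)}\le C_s\|p\|_{\rH^{s+1/2}},\qquad s\ge0.
\]
The first two estimates now follow from \eqref{pest} and Moser's composition inequality. For the third we use $\rH^{1/2}(\Ss^2)\subset\rL^4(\Ss^2)$:
\[
\|\df\Phi(d)\|_{\rH^1}\le C\|\df d\|_{\rH^1}+C\|\df d\|_4\|\nabla\tilde d\|_4\le C\|\df p\|_{\rH^{3/2}}+C\|\df p\|_{\rH^1}\|\tilde p\|_{\rH^2}\le CW.
\]
Finally, a kernel in $\rH^r(\Ss^2)$ defines a bounded operator $\rH^{s-r}\to\rH^s$ for $0\le s\le r$. This follows from the Cauchy--Schwarz inequality for the Fourier coefficients, because $(1+|j|)^s(1+|k|)^{r-s}\le(1+|j|+|k|)^r$.
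\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Write $F=\varkappa n$ with $\varkappa=\theta'-(\Theta/\sigma)\ell z_2$. By \eqref{Ueq}, $P=P_1+P_2+P_3$, where
\begin{gather*}
P_1:=\Lambda m-\omega^2n\cdot\Lambda\tau,\qquad P_2:=-\omega^2n\cdot HG,\\
P_3:=b\,\omega^2n\cdot(\EE u')'+\omega^2n\cdot(\VV(\varkappa n))'.
\end{gather*}
We have $\|P_2\|_2\le C\|\omega\|_8^2\|G\|_4\le C$. In what follows $h=\alpha-\beta\in[-\pi,\pi]$.\medskip

\noindent{\bf The term $P_1$.} From $n(\alpha)\cdot(\tau(\alpha)-\tau(\beta))=(m(\alpha)-m(\beta))/(\omega(\alpha)\omega(\beta))$, from \eqref{Lam}, and from $|\omega(\alpha)/\omega(\beta)-1|\le|m(\alpha)-m(\beta)|$, we obtain
\[
|P_1|\le CI[m],\qquad I[\eta](\alpha):=\int_{-\pi}^\pi\frac{|\eta(\alpha)-\eta(\alpha-h)|^2}{h^2}\rd h.
\]
Clearly $\|I[\eta]\|_1\le C[\eta]_{1/2}^2$, and $\|I[\eta]\|_\infty\le C[\eta]_1^2$ by Hardy's inequality. Hence, for every smooth $\bar m$,
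\begin{equation}\label{P1}
\|P_1\|_2\le C[m-\bar m]_{1/2}[m-\bar m]_1+C\|\bar m\|_{\rC^1}^2.
\end{equation}

\noindent{\bf The kernels in $P_3$.} Write $\zeta/h=\varrho e^{i\phi}$, so that $1/C\le\varrho\le\ell$, and let $\psi=\theta(\alpha)-\phi$ and $\psi_*=\theta(\beta)-\phi$. Then
\[
\partial_\alpha\phi=\frac{\ell\sin\psi}{\varrho h},\qquad\partial_\alpha\log\varrho=\frac{\ell\cos\psi-\varrho}{\varrho h}.
\]
By \eqref{CA}, $\zeta$ is bounded and stays away from $2\pi\ZZ\setminus\{0\}$. Comparing $\cot(\zeta/2)$ with $2/\zeta$, we therefore find, with errors bounded by $C$,
\[
\partial_\alpha A=\partial_\alpha\log\varrho+i\partial_\alpha\phi+O(1),\qquad\partial_\alpha B=2e^{2i\phi}\partial_\alpha\phi+O(1).
\]
Using $\varphi+e^{2i\phi}\bar\varphi=2e^{i\phi}(e^{i\phi}\cdot\varphi)$ and $n(\alpha)\cdot e^{i\phi}=-\sin\psi$, we see that the operator $\varphi\mapsto n\cdot(\EE\varphi)'$ has the vector-valued kernel
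\begin{equation}\label{k1}
\frac{\ell\sin^2\psi}{\pi\varrho h}\,e^{i\phi}+O(1).
\end{equation}
In the same way, $\varkappa\mapsto n\cdot(\VV(\varkappa n))'$ has the kernel
\begin{equation}\label{k2}
-\frac{(\ell\cos\psi-\varrho)\cos(\psi-\psi_*)+\ell\sin\psi\sin(\psi+\psi_*)}{\pi\varrho h}+O(1).
\end{equation}
Both numerators vanish to second order on a straight line, and this compensates for the factor $\omega^2$. To see it, put
\[
E:=|m(\alpha)-m(\beta)|+\Big(\frac1h\int_0^h|m(\alpha)-m(\alpha-s)|^2\rd s\Big)^{1/2},\qquad J_m:=|h|^{-1/2}E.
\]
The inequality $\big|\frac x{|x|}-\frac y{|y|}\big|\le2\frac{|x-y|}{|x|}$ gives
\[
|\tau(\alpha)-\tau(\alpha-s)|\le\frac{2|m(\alpha)-m(\alpha-s)|}{\omega(\alpha)}.
\]
Since $\varrho e^{i\phi}/\ell$ is the average of $\tau$ between $\beta$ and $\alpha$, it also gives $|\tau(\alpha)-e^{i\phi}|\le4E/\omega(\alpha)$. Furthermore,
\[
0\le1-\frac\varrho\ell\le1-\tau(\alpha)\cdot\frac{\varrho e^{i\phi}}\ell=\frac1{2h}\int_0^h|\tau(\alpha)-\tau(\alpha-s)|^2\rd s.
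\]
Consequently,
\[
|\sin\psi|+|\sin(\psi+\psi_*)|\le\frac{CE}{\omega(\alpha)},\qquad(1-\cos\psi)+\Big(1-\frac\varrho\ell\Big)\le\frac{CE^2}{\omega(\alpha)^2}.
\]
Let $k_m$ denote either of the kernels \eqref{k1} and \eqref{k2}, multiplied by $\omega(\alpha)^2$. We have shown that
\begin{equation}\label{dom}
|k_m|\le C\big(\omega(\alpha)^2+J_m^2\big).
\end{equation}
By Jensen's inequality, Fubini's theorem, and the embedding $\rH^{1/2}\subset\mathrm W^{1/4,4}$,
\[
\|J_m\|_4^4\le C\iint\frac{|m(\alpha)-m(\alpha-h)|^4}{h^2}\rd h\rd\alpha\le C[m]_{1/2}^4.
\]
This holds for every $m\in\rH^{1/2}(\Ss)$. As $|J_m-J_{\tilde m}|\le J_{m-\tilde m}$, the right side of \eqref{dom} depends continuously on $m\in\rH^{1/2}$ in the norm of $\rL^2(\Ss^2)$.\medskip

\noindent{\bf Conclusion.} If the proposition fails, there are $\ve>0$ and smooth $m_j\to m_0$ in $\cM$ with $\|P(m_j)\|_2>\ve[m_j]_1+j$. Let $N_j:=1+[m_j]_1$. The bounds above and \eqref{uest} show that $\|P(m_j)\|_2\le CN_j$, so $N_j\to\infty$.

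Passing to a subsequence, we may assume that $m_j\to m_0$ almost everywhere, and $z_j$ converges uniformly. Then $k_{m_j}$ converges almost everywhere. By \eqref{dom} and Vitali's theorem it converges in $\rL^2(\Ss^2)$, so the associated operators converge in norm to compact operators on $\rL^2$. The sequences $u_j'/N_j$ and $\varkappa_j/N_j$ are bounded in $\rL^2$ and tend to zero in $\rH^{-1}$, hence weakly in $\rL^2$. It follows that $\|P_3(m_j)\|_2/N_j\to0$. With \eqref{P1} we get
\[
\ve\le\limsup_{j\to\infty}\frac{\|P(m_j)\|_2}{N_j}\le C[m_0-\bar m]_{1/2}
\]
for every smooth $\bar m$, which is impossible.
\end{proof}

\section{An interface with two thin fingers}\label{SB}

The idea is that a thin vertical finger has an ascending and a descending side, so that any horizontal shear tilts one of them outwards. The shear is supplied by a second finger.

\begin{proof}[Proof of Lemma~\ref{L:finger}]
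Let $d\ne0$ and $l>0$ be parameters to be chosen. For small $\delta>0$, attach to the lower half-plane the rectangles $(-\delta,\delta)\times(-1,2)$ and $(d-\delta,d+\delta)\times(-1,l)$. Round off each of the eight corners smoothly within distance $\delta/2$, by an arc along which the tangent turns monotonically through a right angle. The boundary $\Gamma_\delta$ has $\nu_2\ge0$. Let $\mu_\delta$ be its viscosity, and put $\mathfrak a_\delta(v,\varphi)=\int2\mu_\delta Dv:D\varphi\rd x$. If $\tau$ is the unit tangent, oriented from left to right, then \eqref{weak*} reads
\[
\mathfrak a_\delta(v_\delta,\varphi)=\sigma\int_{\Gamma_\delta}\varphi\cdot\partial_s\tau\rd s,\qquad\varphi\in\cH.
\]
The measure $\partial_s\tau\rd s$ has total variation $4\pi$. As $\delta\to0$ it concentrates at the feet $(0,0)$ and $(d,0)$, each with mass $2e_2$, and at the tips $(0,2)$ and $(d,l)$, each with mass $-2e_2$.

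Fix $0\le\eta\in\rC_c^\infty((1/2,3/2))$ with $\eta\not\equiv0$. Define $w_\delta^\pm\in\cH$, normalized to have mean zero on the unit disc, by
\[
\mathfrak a_\delta(w_\delta^\pm,\varphi)=\int\eta'(y)\varphi_1(\pm\delta,y)\rd y,\qquad\varphi\in\cH.
\]
These fields are bounded in $\cH$, and $\mu_\delta$ converges almost everywhere to the viscosity of the flat interface. Hence both converge weakly to the solution $w$ of the problem with the flat interface and the right side $\int\eta'(y)\varphi_1(0,y)\rd y$. The field $w$ does not depend on $d$ and $l$.

We claim that the convergence is uniform near the feet and the tips. We use Widman's hole-filling argument \cite{Wi}. Let $B_{2s}$ be a disc that does not meet $\{\pm\delta\}\times\supp\eta$, and let $\mathcal A=B_{2s}\setminus B_s$. Write $w_\delta^\pm=\nabla^\perp\Psi+\text{const}$, where $\Psi$ and $\nabla\Psi$ have mean zero on $\mathcal A$. Take $\varphi=\nabla^\perp(\varsigma\Psi)$, with a standard cutoff function $\varsigma$ that equals $1$ on $B_s$ and is supported in $B_{2s}$. Poincar\'e's inequality gives $\|\nabla\varphi\|_{\rL^2(\mathcal A)}\le C\|\nabla w_\delta^\pm\|_{\rL^2(\mathcal A)}$. From $\mathfrak a_\delta(w_\delta^\pm,\varphi)=0$ and Korn's identity we then obtain
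\[
\int_{B_s}|\nabla w_\delta^\pm|^2\le2\int|D\varphi|^2\le C\int_{B_{2s}\setminus B_s}|\nabla w_\delta^\pm|^2,
\]
with $C$ depending only on $\mu^\pm$. Thus the integral over $B_s$ is at most $C/(C+1)$ times the integral over $B_{2s}$. Iteration and Morrey's lemma give H\"older bounds near the four points that are uniform in $\delta$, and the claim follows.

By the symmetry of $\mathfrak a_\delta$, we conclude that
\[
\int\eta'(y)v_{\delta,1}(\pm\delta,y)\rd y=\sigma\int_{\Gamma_\delta}w_\delta^\pm\cdot\partial_s\tau\rd s\longrightarrow2\sigma I(d,l)
\]
for both signs, where
\[
I(d,l):=w_2(0,0)-w_2(0,2)+w_2(d,0)-w_2(d,l).
\]

Suppose that $I(d,l)=0$ for all $d\ne0$ and $l>0$. Then $\partial_2w_2=0$ in the upper half-plane, and $\partial_1w_1=0$ there by incompressibility. So each component of $w$ depends on one variable only, and $\nabla w\in\rL^2$ forces $\nabla w=0$ in the upper half-plane. Testing the equation for $w$ with $\nabla^\perp(\varsigma(x_1)\eta(x_2))$, where $\varsigma(0)=1$, gives $\int\eta'^2=0$, which is false.

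We may therefore fix $d$, $l$, and a sign such that $\pm I(d,l)<0$. On the side $x_1=\pm\delta$ of the first finger we have $\nu=\pm e_1$. Let $\psi(x)=\varsigma(x_1)\eta(x_2)$, where now $\varsigma\ge0$ is supported within distance $\delta/2$ of $\pm\delta$ and $\varsigma(\pm\delta)=1$. For small $\delta$,
\[
\int_{\Gamma_\delta}\partial_2\psi\;v_\delta\cdot\nu\rd s=\pm\int\eta'(y)v_{\delta,1}(\pm\delta,y)\rd y<0,
\]
and $\Gamma_*:=\Gamma_\delta$ has the required properties.
\end{proof}

\end{document}
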